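\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\FF}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that the average size of the $5$-Selmer group
of elliptic curves is $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

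\begin{document}
\maketitle

\section{Introduction}

In this article we give a short proof of the theorem of Bhargava and
Shankar~\cite{BS5} that the $5$-Selmer groups of elliptic curves over
$\Q$ have average size $6$. The hardest step of their argument is a
count of lattice points in the cusp of a fundamental domain. We replace
that step by one inequality about linear sections of the Grassmannian
$\Gr(2,5)$, which is proved by hand in about a page.

To state the results, write each elliptic curve over $\Q$ in its unique
form $E_{A,B}:y^2=x^3+Ax+B$ with $A,B\in\Z$ and with no prime $p$
satisfying both $p^4\mid A$ and $p^6\mid B$. Its height is
$H=\max\{4|A|^3,27B^2\}$ and its discriminant is
$\Delta=-16(4A^3+27B^2)$.

\begin{theorem}[Bhargava--Shankar]\label{main}
The mean of $\#S_5(E)$ over the elliptic curves $E/\Q$ of height less
than $X$ tends to $6$ as $X\to\infty$.
\end{theorem}

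We prove this in the most general form given in~\cite{BS5}. For each
prime $p$, let $\Sigma_p$ be a closed subset of
$\{(A,B)\in\Z_p^2:\Delta\ne0,\ (A,B)\notin p^4\Z_p\times p^6\Z_p\}$
with positive measure and with boundary of measure zero. Suppose that,
for all sufficiently large $p$, the set $\Sigma_p$ contains every pair
with $p^2\nmid\Delta$. The curves $E_{A,B}$ with $(A,B)\in\Sigma_p$ for
all $p$ then form a \emph{large family}; one may also prescribe the sign
of $\Delta$. Any nonempty family given by finitely many congruences on
$A$ and $B$ is large.

\begin{theorem}[Bhargava--Shankar]\label{large}
Theorem~$\ref{main}$ remains true when the mean is taken over any large
family.
\end{theorem}

For completeness we also derive the qualitative consequence for ranks.

\begin{corollary}\label{rank}
The limit superior of the average rank of elliptic curves over $\Q$,
ordered by height, is at most $.99$.
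\end{corollary}

The sharper constant $.885$ in~\cite{BS5} comes from
Theorem~\ref{large} and a separate computation with tables of local root
numbers. We do not repeat or simplify that computation.

Theorem~\ref{main} was preceded by the corresponding results for the
$2$-, $3$- and $4$-Selmer groups \cite{BS2,BS3,BS4}. In each case Selmer
elements are identified with orbits in a representation, and the orbits
are counted by the geometry of numbers. For $5$-Selmer groups the
representation has dimension $50$ and the group has rank $8$. The cusp
is divided in~\cite{BS5} into thousands of regions, according to which
coordinates vanish. These are controlled by thirteen reducibility
criteria, ten maximal patterns of vanishing, and two tables containing
$190$ auxiliary monomials. We know of no other treatment of this step.
The recent extension to global fields by Bhargava, Shankar and
Wang~\cite{BSW} takes it from~\cite{BS5}. The algebra of the
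representation has been studied from the point of view of $E_8$ by Laga
and Romano~\cite{LR}.

Our method is as follows. A point of the representation spans a
five-dimensional subspace $W\subset\wedge^2\Q^5$, and its genus one
curve is $\PP(W)\cap\Gr(2,5)$. A direction in the cusp gives a
filtration $(L_s)_{s\in\R}$ of $\wedge^2\Q^5$. We show that the excess
of lattice points over volume is governed by
\[
\int_\R\dim(W\cap L_s)\cdot\operatorname{codim}(W+L_s)\,ds .
\]
A smooth genus one curve contains no line. This bounds the integrand by
$4,6,6,4$ on four consecutive intervals, and these are exactly the
exponents in the Haar measure of $\SL_5$. Equality forces a rational
hyperplane to meet the curve in a single point, so it occurs only for
the identity element of the Selmer group. The normalized count of the
remaining points is therefore bounded by one integrable function on the
fundamental domain. The cusp needs no subdivision, and the orbit count,
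with or without congruence conditions, follows by dominated convergence.

The new part of the argument is
\S\S\ref{secred}--\ref{seccusp}. The overall plan, the local weights and
the appearance of the Tamagawa number are due to Bhargava and Shankar
\cite{BS2,BS5}, and \S\ref{secavg} is a smoothed form of Bhargava's
averaging method~\cite{B5}. The transformation used in the sieve of
\S\ref{secsieve} comes from \cite{Bsieve,BS5}; we justify it by a
tangent space calculation. Filtrations were used to organize the cusp
for $2$-Selmer groups over function fields by Ho, Le Hung and
Ng\^o~\cite{HLN}. Like~\cite{BS5}, we rely on the algebraic theory of
genus one models of degree~$5$, due mainly to Fisher. No result
of~\cite{BS5} is assumed.

Section~2 recalls that theory. Section~3 contains the orbit count and
the sieve. We prove Theorem~\ref{large} in Section~4 and
Corollary~\ref{rank} in Section~5.

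\section{Parametrization of $5$-Selmer elements}

Let $U$ be free of rank $5$ with basis $u_1,\dots,u_5$, put
$u_{ij}=u_i\wedge u_j$, and let $V=(\wedge^2U)^5$. We write $v\in V$ as
$(w_1,\dots,w_5)$, where $w_k=\sum_{i<j}v_{kij}u_{ij}$. A pair
$(g_1,g_2)\in\GL_5\times\GL_5$ acts through $g_1$ on $U$ and through
$g_2$ on the index $k$. Set $\det(g_1,g_2)=(\det g_1)^2\det g_2$ and
\[
G=\{(g_1,g_2):\det(g_1,g_2)=1\}/\{(\lambda,\lambda^{-2})\}
\cong(\SL_5\times\SL_5)/\mu_5 .
\]
This split semisimple group acts on $V$, and we denote its Lie algebra
by $\g$. Its Tamagawa number is $5$ by~\cite{Ono}. We have
$G_\R=\SL_5(\R)\times\SL_5(\R)$. Since lattices in $\Q^5$ are free, $G$
has class number one: $G_\Z\backslash G_\Q$ is the restricted product of
the sets $G_{\Z_p}\backslash G_{\Q_p}$.

An element of $\wedge^2U$ is \emph{decomposable} if it has the form
$u\wedge u'$, that is, if its five $4\times4$ Pfaffians vanish. Let
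$C_v\subset\PP^4$ be the scheme defined by the Pfaffians of
$v(t)=\sum t_kw_k$, and let $W$ be the span of the $w_k$. If $\dim W=5$,
then $C_v=\PP(W)\cap\Gr(2,5)$.

By \cite[Theorem~4.4]{F1} there are invariants $c_4,c_6,\Delta\in\Z[V]$
of degrees $20,30,60$ such that, over any field, $C_v$ is a smooth curve
of genus one if and only if $\Delta(v)\ne0$. We put $A=-c_4/48$ and
$B=-c_6/864$, so that $\Delta=-16(4A^3+27B^2)$, and define $H(v)$ by the
same formula as for curves. Let $V^\circ$ be the locus $\Delta\ne0$.

\begin{theorem}[{\cite[\S4]{F1}, \cite[\S6]{F2}, \cite[\S4.4]{BH}}]
\label{param}
There is a polynomial section $\sigma:\mathbb A^2\to V$ of $(A,B)$,
defined over $\Q$, with the following properties. Let $E=E_{A,B}$ be an
elliptic curve over a field $K$ of characteristic zero.
\begin{itemize}
\item[\rm(a)] The elements of $V_{\overline K}$ with invariants $(A,B)$
form one $G_{\overline K}$-orbit. The stabilizer of any $K$-rational one
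is isomorphic over $K$ to $E[5]$.
\item[\rm(b)] Sending $v$ to the class of $(C_v,\mathcal O(1))$ embeds
the set of $G_K$-orbits with invariants $(A,B)$ in $H^1(K,E[5])$, and
sends $\sigma(A,B)$ to zero. The image consists of the classes
represented by a torsor with a $K$-rational divisor of degree~$5$.
\end{itemize}
\end{theorem}

Call $v\in V_K^\circ$ \emph{soluble} if $C_v(K)\neq\emptyset$. By (b),
the soluble orbits with invariants $(A,B)$ correspond to $E(K)/5E(K)$.
When $K=\R$ the group $H^1(K,E[5])$ vanishes, so there is just one orbit;
it is soluble, with stabilizer of order $5$. When $K=\Q$, every Selmer
class has a rational divisor of degree $5$ by Cassels~\cite{Cassels}, so
the everywhere locally soluble orbits correspond to $S_5(E)$.

We call $v\in V_\Q$ \emph{irreducible} if $\Delta(v)\ne0$ and its class
in $H^1(\Q,E[5])$ is nonzero, and \emph{reducible} otherwise. This class
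is that of the $E[5]$-torsor of points $P\in C_v$ for which $5P$ is a
hyperplane section. Thus $v$ is reducible if one such point is rational.

We need two facts about integral models.

\begin{theorem}[Fisher; Fisher--Sadek]\label{integral}
Let $p$ be a prime.
\begin{itemize}
\item[\rm(a)] Every soluble $G_{\Q_p}$-orbit with $A,B\in\Z_p$ meets
$V_{\Z_p}$.
\item[\rm(b)] Suppose $p\ge5$, $v\in V_{\Z_p}$ and $p^2\nmid\Delta(v)$.
Then $v$ is soluble, and any $g\in G_{\Q_p}$ with $gv\in V_{\Z_p}$ lies
in $G_{\Z_p}$.
\end{itemize}
\end{theorem}

For (a), \cite[Theorem~2.1]{F3} gives $g\in\GL_5(\Q_p)^2$ such that $gv$
is integral and $\Delta(gv)=(\det g)^{12}\Delta(v)$ has the valuation of
the minimal discriminant. Then $(\det g)^{-1}\in\Z_p$, and we multiply
the first component of $gv$ by this number. The second assertion of (b)
is \cite[Theorem~1.1]{FS}. For the first, $C_v$ has a point over an
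unramified extension by \cite[Theorem~7.1]{F3}. Such a torsor is trivial,
because the N\'eron model of its Jacobian has connected special fibre
\cite[Proposition~I.3.8]{Milne}.

We end with some classical geometry, over an algebraically closed field.
Call a five-dimensional subspace $W\subset\wedge^2U$ \emph{transverse}
if $\PP(W)$ meets $\Gr(2,5)$ transversally. The tangent space to the
cone over $\Gr(2,5)$ at a plane $\Pi\subset U$ is the seven-dimensional
space $\Pi\wedge U$. So transversality means that
\begin{equation}\label{trans}
\wedge^2\Pi\subset W\quad\Longrightarrow\quad W+\Pi\wedge U=\wedge^2U .
\end{equation}

\begin{lemma}\label{geom}
\begin{itemize}
\item[\rm(a)] We have $\Delta(v)\ne0$ if and only if the $w_k$ span a
transverse subspace.
\item[\rm(b)] A transverse subspace meets any linear space of
decomposable elements in dimension at most~$1$.
\item[\rm(c)] If $W$ is transverse, then so is
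$W^\perp\subset\wedge^2U^*$.
\item[\rm(d)] We have $\Delta(v)=0$ if and only if there are $t\ne0$ and
a three-dimensional $U'\subset U$ with $v(t)\in\wedge^2U'$ and
$W\subset U'\wedge U$.
\end{itemize}
\end{lemma}

\begin{proof}
The Grassmannian has dimension $6$, degree $5$ and canonical bundle
$\mathcal O(-5)$. A transverse section by $\PP^4$ is therefore a smooth
connected curve of genus one and degree $5$. It contains no line, which
gives (b). At a point where \eqref{trans} fails, or where $v(t)=0$, the
tangent space of $C_v$ has dimension at least $2$. This gives (a).

The annihilator of $\Pi\wedge U$ is $\wedge^2\Pi^\perp$, and all its
elements are decomposable. Hence \eqref{trans} fails exactly when there
are orthogonal planes $\Pi\subset U$ and $\Pi'\subset U^*$ with
$\wedge^2\Pi\subset W$ and $\wedge^2\Pi'\subset W^\perp$. This condition
is symmetric, which gives (c). Taking $U'=\Pi'^\perp$ gives (d) when
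$\dim W=5$. If $\dim W<5$, then some $v(t)$ vanishes and $W^\perp$
contains a nonzero decomposable element, so both conditions in (d) hold.
\end{proof}

\section{Counting irreducible orbits of bounded height}

Fix a sign $\pm$ and let $R=\{(A,B)\in\R^2:H<1,\ \pm\Delta>0\}$. Fix also
a nonzero invariant top-degree form $\omega$ on $G$ over $\Q$; it defines
Haar measures $dg$ on $G_\R$ and on each $G_{\Q_p}$. On $V$ we use the
standard measures in the coordinates $v_{kij}$. For a bounded
$G_\Z$-invariant function $\psi\geq0$ on $V_\Z$, put
\[
N(\psi;X)=\sum_v\frac{\psi(v)}{\#\Stab_{G_\Z}(v)},
\]
where $v$ runs over the irreducible $G_\Z$-orbits with $H(v)<X$ and
$\pm\Delta(v)>0$. We identify sets with their indicator functions.
Densities of subsets of $V_\Z$ are taken in expanding cubes centred at
the origin. The main result of this section is the following.

\begin{theorem}\label{count}
Let $\kappa=\frac15|\J|\Vol(R)\Vol(G_\Z\backslash G_\R)$, where
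$\J\in\Q^\times$ is the constant of Lemma~$\ref{jac}$.
\begin{itemize}
\item[\rm(a)] Suppose $\psi$ is the restriction of a bounded function on
a finite product $\prod_{p\le Y}V_{\Z_p}$ that is locally constant
outside a closed null set. Then $X^{-5/6}N(\psi;X)\to\kappa\int\psi$.
\item[\rm(b)] If $S_1,S_2,\dots$ are $G_\Z$-invariant subsets of $V_\Z$
whose upper densities tend to zero, then
\[
\lim_{j\to\infty}\limsup_{X\to\infty}X^{-5/6}N(S_j;X)=0 .
\]
\end{itemize}
\end{theorem}

\subsection{Volumes and averaging}\label{secavg}

\begin{lemma}\label{jac}
There is $\J\in\Q^\times$ such that, for $K=\R$ or $\Q_p$ and any
measurable $\phi\ge0$ on $V_K$,
\[
\int_{V_K}\phi=|\J|_K\int_{K^2}\frac1{\#E_{A,B}(K)[5]}
\sum_v\int_{G_K}\phi(gv)\,dg\;dA\,dB,
\]
where $v$ runs over the $G_K$-orbits with invariants $(A,B)$.
\end{lemma}

\begin{proof}
Choose a basis $\xi_1,\dots,\xi_{48}$ of $\g$ on which $\omega$ takes
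the value $1$. Let $v\in V^\circ$. By Theorem~\ref{param}, the
differentials $dA_v,dB_v$ are independent, and the $\xi_iv$ form a basis
of their common kernel. Choose $y_1,y_2\in V$ dual to $dA_v,dB_v$ and put
\[
\J(v)=\det(\xi_1v,\dots,\xi_{48}v,y_1,y_2)\ne0.
\]
This function is $G$-invariant and homogeneous of degree $48-19-29=0$.
At $v=\sigma(A,B)$ we may take $y_1,y_2$ to be the partial derivatives
of $\sigma$, so $\J(v)$ is a polynomial in $A(v)$ and $B(v)$ over $\Q$.
It is therefore constant. The formula follows by integrating along the
fibres of $(A,B)$.
\end{proof}

In particular, the map $\pi(g,A,B)=g\sigma(A,B)$ is \'etale over
$V^\circ$. Its geometric fibres there all have $25$ points, so it is a
finite cover of $V^\circ$.

Choose a continuous, compactly supported $\theta\ge0$ on $G_\R$ with
integral $1$. For $v\in V_\R$ with invariants $(A,B)\in R$, put
\[
f(v)=\frac15\sum_{g\in G_\R:\ g\sigma(A,B)=v}\theta(g),
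\]
and put $f(v)=0$ otherwise. The sum has five terms. Thus $f$ is bounded,
has bounded support, and is continuous outside the null set
$\{\Delta=0\}\cup\{H=1\}$. Its integral $\int_{G_\R}f(g^{-1}v)\,dg$ is $1$
if the invariants of $v$ lie in $R$, and is $0$ otherwise.
Lemma~\ref{jac} gives $\int f=\frac15|\J|\Vol(R)$. With
$\lambda=X^{1/60}$, unfolding gives
\begin{equation}\label{unfold}
X^{-5/6}N(\psi;X)=\int_{G_\Z\backslash G_\R}\lambda^{-50}
\sum_{v\in V_\Z\ \mathrm{irreducible}}\psi(v)f(\lambda^{-1}g^{-1}v)\,dg .
\end{equation}
Our task is to pass to the limit under this integral.

\subsection{A condition for reducibility}\label{secred}

Write $x_+=\max\{x,0\}$. For real numbers $b_1\le\dots\le b_5$, with
gaps $h_i=b_{i+1}-b_i$, put
\[
\rho(b)=\sum_{i,j}(b_i-b_j)_+=4h_1+6h_2+6h_3+4h_4 .
\]
Let $s_{ij}=b_i+b_j$, and let $L_s\subset\wedge^2U$ be spanned by the
$u_{ij}$ with $s_{ij}\le s$. Given a five-dimensional subspace $W$,
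define three right-continuous step functions of $s$:
\[
n=\dim L_s,\qquad m=\dim(W\cap L_s),\qquad
m'=\dim(W^\perp\cap L_s^\perp)=5-n+m .
\]

\begin{proposition}\label{ineq}
Let $W$ be the span of an element $v\in V^\circ_\Q$. Then
\[
\int_\R mm'\,ds\le\rho(b).
\]
If equality holds and the $b_i$ are not all equal, then $v$ is reducible.
\end{proposition}

\begin{proof}
The chain
\begin{equation}\label{chain}
s_{12}\le s_{13}\le s_{23}\le s_{24}\le s_{34}\le s_{35}\le s_{45}
\end{equation}
cuts out intervals $I_0=[s_{12},s_{13}),\dots,I_5=[s_{35},s_{45})$, of
lengths $h_2,h_1,h_3,h_2,h_4,h_3$. Outside them $mm'=0$. By
Lemma~\ref{geom}(c), we have a duality replacing $(W,u_i,b_i)$ by
$(W^\perp,u^*_{6-i},-b_{6-i})$ and $s$ by $-s$. Up to finitely many values
of $s$, it interchanges $m$ with $m'$, $n$ with $10-n$, and $I_j$ with
$I_{5-j}$.

\medskip\noindent\emph{Step 1: the four inner intervals.}
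On $I_1$ we have $L_s\subset u_1\wedge U$, so $m\le1$ by
Lemma~\ref{geom}(b). As $n\ge2$, we get $mm'\le4$, with equality only if
$(n,m)=(2,1)$.

On $I_2$ we have $L_s\subset u_1\wedge U+\langle u_{23}\rangle$, so
$m\le2$; also $n\ge3$. If $m\le1$, then $mm'\le3$. If $m=2$, then
$n\geq4$, because all elements of $\langle u_{12},u_{13},u_{23}\rangle$
are decomposable. So $mm'\le6$, with equality only if $(n,m)=(4,2)$.

Applying duality, we conclude that
\begin{equation}\label{bounds}
mm'\le4,\ 6,\ 6,\ 4\quad\text{on}\quad I_1,\ I_2,\ I_3,\ I_4
\quad\text{respectively},
\end{equation}
and that equality on $I_j$ requires $(n,m)=(2j,j)$. These four intervals
thus contribute at most $\rho(b)$. On $I_0$ we have
$L_s=\langle u_{12}\rangle$, so $mm'$ is $5$ if $u_{12}\in W$ and is $0$
otherwise; the interval $I_5$ is dual. In particular, $mm'\le6$ for all
$b$ and $s$.

\medskip\noindent\emph{Step 2: the two outer intervals.}
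Suppose that $I_0$ contributes to the integral, so that $h_2>0$ and
$u_{12}\in W$. Let $T=\langle u_1,u_2\rangle\wedge U$. By \eqref{trans},
$W+T=\wedge^2U$ and $\dim(W\cap T)=2$. For $s\ge s_{25}$ we have
$L_s\supset T$, and so $m'=0$. On $[s_{24},s_{25})$, which has length
$h_4$, we claim that $mm'\le4$. If $s\ge s_{34}$, then $s\in I_4$ and
\eqref{bounds} applies. If $s<s_{34}$, then $L_s\subset T$ and $n\ge5$,
so $m'\le m\le2$. This proves the claim, and hence
\[
\int_\R mm'\,ds\le5h_2+4h_1+6h_3+4h_4<\rho(b).
\]
By duality, the inequality is also strict if $I_5$ contributes. If
neither contributes, the inequality follows from Step~1.

\medskip\noindent\emph{Step 3: equality.}
Suppose that equality holds and that $b$ is not constant. Then
$(n,m)=(2j,j)$ throughout $I_j$ for $1\le j\le4$. For $s\in I_j$,
exactly $j+1$ terms of \eqref{chain} are at most $s$. So exactly $j-1$
of the other three sums $s_{14}\le s_{15}\le s_{25}$ are at most $s$.
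The same is true of $s_{23}\le s_{24}\le s_{34}$. Both triples lie in
$[s_{13},s_{35}]$, so they coincide. This says that $h_3=h_1=h_4=h_2$.
After translating and scaling, we may assume $b_i=i$. Then
\[
\dim(W\cap L_s)=s-3\qquad(s=4,5,6,7).
\]
Thus $P=\PP(W\cap L_4)$ is a rational point and $\PP(W\cap L_7)$ is a
hyperplane in $\PP(W)$. We claim that this hyperplane meets $C_v$ only
at $P$.

Otherwise, for some $s\in\{5,6,7\}$, there is a decomposable
$w\in W_{\overline\Q}$ lying in $L_s$ but not in $L_{s-1}$. A basis of
$L_s/L_{s-1}$ is $\{u_{14},u_{23}\}$, $\{u_{15},u_{24}\}$ or
$\{u_{25},u_{34}\}$, respectively. In each case the two basis vectors
have nonzero wedge product. The part of weight $2s$ in $w\wedge w=0$
therefore shows that only one of them occurs in $w$. Let $L'$ be spanned
by that vector and $L_{s-1}$. Then $L'$ belongs to the filtration
attached to a small perturbation of $b$. But for $L'$ the pair $(n,m)$
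is $(3,2)$, $(5,3)$ or $(7,4)$, so $mm'$ is $8$, $9$ or $8$. This
contradicts the bound $mm'\le6$ of Step~1.

Hence $5P$ is a hyperplane section of $C_v$, and $v$ is reducible.
\end{proof}

\subsection{Cutting off the cusp}\label{seccusp}

For nondecreasing $a,b\in\R^5$, define
\[
e(a,b)=\sum_{k}\sum_{i<j}(b_i+b_j-a_k)_+ .
\]

\begin{proposition}\label{key}
There is an absolute constant $\delta>0$ with the following property. If
some irreducible $v\in V_\Q$ satisfies $v_{kij}=0$ whenever
$b_i+b_j>a_k$, then
\[
e(a,b)\le(1-\delta)\bigl(\rho(a)+\rho(b)\bigr).
\]
\end{proposition}

\begin{proof}
Let $x_1\le\dots\le x_5$ be the jumps of $m$, and let
$y_1\le\dots\le y_5$ be the jumps of $n-m$, counted with multiplicity.
Together these are the ten numbers $s_{ij}$, and
\[
m=\#\{k:x_k\le s\},\qquad m'=\#\{l:y_l>s\}.
\]
The independent vectors $w_1,\dots,w_k$ lie in $L_{a_k}$, so
$x_k\le a_k$. Therefore
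\begin{align*}
e(a,b)&=\sum_{k,l}(x_l-a_k)_++\sum_{k,l}(y_l-a_k)_+\\
&\le\sum_{k,l}(a_l-a_k)_++\sum_{k,l}(y_l-x_k)_+
=\rho(a)+\int_\R mm'\,ds .
\end{align*}
If $b$ is not constant, Proposition~\ref{ineq} gives
$e(a,b)<\rho(a)+\rho(b)$. If $b$ is constant, then $e(a,b)=0$, since
$a_1\ge x_1=2b_1$.

Uniformity follows from compactness. There are finitely many
possibilities for the set of nonzero coordinates of $v$, so we may fix
$v$. Subtracting $b_1$ from each $b_i$ and $2b_1$ from each $a_k$, we may
assume $b_1=0$. Then $a_1\ge0$. We may also assume $a_1\le2b_5$, since
otherwise $e(a,b)=0$. The pairs $(a,b)$ satisfying these conditions and
the hypothesis form a closed cone, whose slice $\rho(a)+\rho(b)=1$ is
compact. On that slice $e$ is continuous and less than $1$. As $e$ and
$\rho$ are homogeneous, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{count}$]
Take a fundamental domain $\FF$ for $G_\Z\backslash G_\R$ inside a
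product of Siegel sets for $\SL_5(\R)$ (see~\cite{BHC}). There is then a
compact set $\Omega$ such that each $g\in\FF$ satisfies
\[
g\in\bigl(\diag(e^{-b_i}),\diag(e^{a_k})\bigr)\,\Omega,
\]
where $a$ and $b$ are nondecreasing with sum zero and are, up to bounded
error, the logarithmic torus coordinates of $g$. In Iwasawa coordinates
the Haar measure has density $O(e^{-\rho(a)-\rho(b)})$. Hence
\[
\Phi(g)=\exp\bigl((1-\delta)(\rho(a)+\rho(b))\bigr)
\]
is integrable on $\FF$. We claim that the integrand of \eqref{unfold} is
$O(\Phi(g)\sup\psi)$, uniformly in $\lambda$.

Every $v$ that contributes to the integrand lies in the box
\[
|v_{kij}|\le\exp(a'_k-b_i-b_j),\qquad a'_k=a_k+\log(C\lambda),
\]
where $C$ depends only on $f$ and $\Omega$. The number of integer points
in this box is at most
\[
3^{50}\prod_{k,\,i<j}\max\{1,\exp(a'_k-b_i-b_j)\}
=(3C\lambda)^{50}\exp e(a',b).
\]
Each of them has $v_{kij}=0$ whenever $b_i+b_j>a'_k$. If none is
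irreducible, the integrand vanishes. Otherwise Proposition~\ref{key}
gives $\exp e(a',b)\le\Phi(g)$, since $\rho(a')=\rho(a)$. This proves
the claim.

It remains to let $\lambda\to\infty$ with $g$ fixed. The reducible
elements of $V^\circ_\Q$ are the images of rational points under $\pi$,
which is an irreducible cover of degree $25$. So the reducible elements
form a thin set, and thin sets have density zero in $V_\Z$
\cite[Theorem~3.4.4]{Serre}. In case (a) we may therefore sum over all
of $V_\Z$. The integrand is then a Riemann sum with congruence
conditions, and it tends to $\int f\cdot\int\psi$. Dominated convergence
gives (a).

In case (b), the limit superior of the integrand is $O(\Phi(g))$. It is
also at most a constant depending on $g$ times the upper density of
$S_j$. Now apply the reverse Fatou lemma as $\lambda\to\infty$, and then
dominated convergence as $j\to\infty$.
\end{proof}

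\subsection{A squarefree sieve}\label{secsieve}

To impose conditions at all primes we need the following tail estimate.

\begin{theorem}\label{tail}
Let $T_Y$ be the set of $v\in V_\Z$ such that $p^2\mid\Delta(v)$ for
some prime $p>Y$. Then
\[
\lim_{Y\to\infty}\limsup_{X\to\infty}X^{-5/6}N(T_Y;X)=0.
\]
\end{theorem}

We reduce this to Ekedahl's sieve (\cite{Ek}; see also
\cite[Theorem~3.3]{Bsieve}). It states that if $\ZZ$ is a closed
subscheme of $V$ over $\Z$ whose generic fibre has codimension at least
$2$, then the upper density of
\[
Z_Y=\{v\in V_\Z:(v\bmod p)\in\ZZ(\F_p)\text{ for some }p>Y\}
\]
tends to zero as $Y\to\infty$. To construct $\ZZ$, consider the
cocharacter
\[
\mu(t)=\bigl(\diag(1,1,1,t,t),\ \diag(1,t^{-1},t^{-1},t^{-1},t^{-1})\bigr)
\]
of $G$. It splits $V$ into weight spaces $V^{-1},V^0,V^1,V^2$ of
dimensions $12,27,10,1$, the coordinate on $V^2$ being $z=v_{145}$. We
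write $v^j$ for the components of $v$. It also splits $\g$ as
$\g^{-1}\oplus\g^0\oplus\g^1$, with $\dim\g^{\pm1}=10$. Let $P_\pm$ be
the parabolic subgroups with Lie algebras $\g^0\oplus\g^{\pm1}$. Then
$P_-$ preserves $V^{\le0}$ and $P_+$ preserves $V^{\ge0}$.
Lemma~\ref{geom}(d) says that, over any algebraically closed field,
\begin{equation}\label{disc}
\{\Delta=0\}=G\cdot V^{\le0}.
\end{equation}

Call $x\in V^0$ \emph{general} if $\xi\mapsto\xi x$ is injective on
$\g^{-1}\oplus\g^1$. This is an open condition, and over $\Q$ it holds
for $x=(u_{12},u_{25},u_{35},u_{34},u_{14})$. Indeed, these five pairs
are the edges of a pentagon. For distinct vertices $i,j$, some neighbour
$k\ne j$ of $i$ is not adjacent to $j$, so the elementary matrix
$u_i\mapsto u_j$ does not preserve the span of $x$. The stabilizer of
this span in $\mathfrak{gl}_5$ is normalized by the diagonal torus, and
is therefore diagonal. Hence so is the stabilizer of $x$ in $\g$.

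If $v\in V^{\le0}$ and $v^0$ is general, then $\g^1v^0=V^1$, so
$\g^1v+V^{\le0}=V^{\le1}$. As $\Delta$ is invariant and vanishes on
$V^{\le0}$, the form $d\Delta_v$ vanishes on $V^{\le1}$. By Zariski
density there is a polynomial $q$ over $\Z$ such that
\begin{equation}\label{grad}
d\Delta_v=q(v)\,dz\qquad\text{identically for }v\in V^{\le0}.
\end{equation}

Now let $\ZZ$ be the union of the three $G$-invariant sets
\[
\{\Delta=0,\ d\Delta=0\},\qquad
G\cdot\{v\in V^{\le0}:v^0\text{ is not general}\},\qquad
G\cdot V^{\ge0}.
\]
They are closed over $\Z$, since $G/P_\pm$ is proper. Each has
codimension at least $2$ over $\Q$. For the first, the hypersurface
\eqref{disc} is irreducible and $d\Delta\ne0$ at its point
$\sigma(-3,2)$. The other two are swept out by sets of dimension at most
$38$ that are stable under $P_-$ and $P_+$ respectively, so they have
dimension at most $38+10$.

\begin{proof}[Proof of Theorem~$\ref{tail}$]
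By Ekedahl's sieve and Theorem~\ref{count}(b), the conclusion holds with
$Z_Y$ in place of $T_Y$. Stabilizers in $G_\Z$ have order at most $5$. So
it suffices to map the irreducible $G_\Z$-orbits in $T_Y\setminus Z_Y$
to $G_\Q$-equivalent orbits in $Z_Y$, with fibres of absolutely bounded
size.

Given $v$ in such an orbit, let $p>Y$ be the least prime with
$p^2\mid\Delta(v)$, and use a bar for reduction modulo $p$. Choose
$(t,U')$ for $\bar v$ over $\overline\F_p$ as in Lemma~\ref{geom}(d). By
\eqref{grad}, the nonzero linear form $d\Delta_{\bar v}$ is
$(w_k)\mapsto\eta(\sum t_kw_k)$, where $\eta$ is an alternating form
with kernel $U'$. Since $d\Delta_{\bar v}$ is defined over $\F_p$, so
are $U'$ and the line spanned by $t$. After acting by $\SL_5(\Z)^2$ we
may thus assume that $\bar v\in V^{\le0}$. Taylor expansion at
$v^{-1}+v^0$ now gives
\[
\Delta(v)\equiv q(v^{-1}+v^0)\,z(v)\pmod{p^2}.
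\]
The first factor is prime to $p$, so $p^2\mid z(v)$. Consequently
$v'=\mu(p)^{-1}v$ is integral. Its reduction lies in $V^{\ge0}$, so
$v'\in Z_Y$. Its component in $V^0$ is $v^0$, which is general modulo
$p$. We choose one such $v'$ for each orbit, and send $G_\Z v$ to
$G_\Z v'$.

To bound the fibres, fix $v'$. Its discriminant determines $p$. Every
orbit sent to $G_\Z v'$ contains an element $\mu(p)\gamma v'$, where
$\gamma\in G_\Z$ and $\bar\gamma\bar v'$ lies in $V^{\ge0}$ and has
general component in $V^0$. This orbit depends only on the coset
$P_+\bar\gamma$, because conjugation by $\mu(p)$ carries any element of
$G_\Z$ with reduction in $P_+$ into $G_\Z$. The coset is a point of the
$\F_p$-scheme
\[
\Gamma=\{P_+g\in P_+\backslash G:\ g\bar v'\in V^{\ge0}\}.
\]
The tangent space of $\Gamma$ at that point is the kernel of
$\xi\mapsto\xi(\bar\gamma\bar v')^0$ on $\g^{-1}$, which is zero. So the
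point is isolated. Finally, $\Gamma$ is a fibre of one fixed projective
morphism to $V$ over $\Z$. By B\'ezout's theorem, the number of its
isolated points is bounded independently of $p$ and $v'$.
\end{proof}

\section{The average size of the $5$-Selmer group}

Let $F$ be the large family defined by $(\Sigma_p)$. It is enough to
treat each sign of the discriminant separately, so we assume that
$\pm\Delta>0$ on $F$. The number of curves in the family is
\begin{equation}\label{curves}
\#\{E\in F:H(E)<X\}\sim\Vol(R)\prod_p\Vol(\Sigma_p)\cdot X^{5/6}.
\end{equation}
This is elementary for finitely many congruence conditions, and is
\cite[Theorem~3.17]{BS2} in general. The product is positive, as
$\Vol(\Sigma_p)=1-O(p^{-2})$.

\subsection{Weights and local masses}

For $v\in V_{\Z_p}$ with $\Delta(v)\neq0$, put
\[
\nu_p(v)=\#\{g\in G_{\Z_p}\backslash G_{\Q_p}:gv\in V_{\Z_p}\}.
\]
The action of $G$ on the affine variety $V^\circ$ has finite
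stabilizers, and hence is proper \cite[Corollary~2.5]{GIT}. So only
finitely many cosets occur as $v$ ranges over the integral elements with
a given value of $|\Delta(v)|_p$. Thus $\nu_p$ is finite and locally
constant. Solubility is also locally constant on $V^\circ_{\Q_p}$,
because the curves $C_v$ form a smooth proper family.

Define $\phi_p(v)=1/\nu_p(v)$ if $v\in V_{\Z_p}$ is soluble with
invariants in $\Sigma_p$, and $\phi_p(v)=0$ for all other
$v\in V_{\Q_p}$. This function is locally constant outside a closed null
set. By Theorem~\ref{integral}(a), we have
$\int\phi_p(gv)\,dg=\Vol(G_{\Z_p})$ for every soluble $v$ with
invariants in $\Sigma_p$. Lemma~\ref{jac} therefore gives
\begin{equation}\label{mass}
\begin{split}
\int\phi_p&=|\J|_p\Vol(G_{\Z_p})\int_{\Sigma_p}
\frac{\#\bigl(E_{A,B}(\Q_p)/5E_{A,B}(\Q_p)\bigr)}{\#E_{A,B}(\Q_p)[5]}\,dA\,dB\\
&=|\J/5|_p\Vol(G_{\Z_p})\Vol(\Sigma_p).
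\end{split}
\end{equation}
Here the ratio equals $|5|_p^{-1}$ because $E_{A,B}(\Q_p)$ has a
subgroup of finite index isomorphic to $\Z_p$.

\subsection{Proof of Theorem~\ref{large}}

Let $\phi=\prod_p\phi_p$ on $V_\Z$. It is supported on the locally
soluble elements whose invariants are those of a curve in $F$. By
Theorem~\ref{integral}(a) and class number one, every locally soluble
$G_\Q$-orbit with such invariants contains an integral element $v$, and
exactly $1/\phi(v)$ cosets $\gamma\in G_\Z\backslash G_\Q$ satisfy
$\gamma v\in V_\Z$. Each integral orbit $G_\Z v'\subset G_\Q v$ arises
from $\#\Stab_{G_\Q}(v')/\#\Stab_{G_\Z}(v')$ of these cosets, and has
$\phi(v')=\phi(v)$. Hence
\[
\sum_{E\in F,\ H(E)<X}\bigl(\#S_5(E)-1\bigr)
=N(\phi\cdot\#\Stab_{G_\Q};X).
\]

The factor $\#\Stab_{G_\Q}(v)=\#E_{A,B}(\Q)[5]$ is at most $5$, and it
equals $1$ outside a thin set. Indeed, the finite \'etale cover of
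$V^\circ$ formed by the points of order $5$ on $E_{A,B}$ has no rational
section: such a section would extend over $V^\circ$ and give every
elliptic curve over $\Q$ a rational point of order $5$. By
Theorem~\ref{count}(b), omitting this factor changes the count by
$o(X^{5/6})$.

For large $Y$, Theorem~\ref{integral}(b) shows that $\phi$ agrees with
$\prod_{p\le Y}\phi_p$ outside $T_Y$. Both functions take values in
$[0,1]$. Apply Theorem~\ref{count}(a) to the finite product, and let
$Y\to\infty$ using Theorem~\ref{tail}. This gives
\[
X^{-5/6}N(\phi;X)\longrightarrow\kappa\prod_p\int\phi_p .
\]
By \eqref{curves} and \eqref{mass}, the mean of $\#S_5(E)-1$ over $F$
therefore tends to
\[
|\J/5|\Vol(G_\Z\backslash G_\R)\prod_p|\J/5|_p\Vol(G_{\Z_p})
=\Vol(G_\Z\backslash G_\R)\prod_p\Vol(G_{\Z_p}).
\]
The right side is the Tamagawa number of $G$, which is $5$. This proves
Theorems~\ref{large} and~\ref{main}. \qed

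\section{Root numbers and the average rank}

We deduce Corollary~\ref{rank} using the idea of \cite[\S\S5--6]{BS5},
which is to compare the root number $r(E)=-\prod_pr_p(E)$ of $E=E_{A,B}$
with that of its twist $E'=E_{A,-B}$ by $-1$. For the bound $.99$ no
tables are needed. We use only that $r_p$ is locally constant in $(A,B)$
\cite[\S3]{DD2}, and that it equals $1$, $-1$, $1$ for good, split
multiplicative and nonsplit multiplicative reduction, respectively.

For a large integer $Y$, let $F_Y$ consist of the curves with
$p^Y\nmid\Delta$ for all $p\le Y$ and $p^2\nmid\Delta$ for all $p>Y$. By
\eqref{curves}, its density tends to $1$ as $Y\to\infty$. Let $\chi$ be
the nontrivial character modulo $4$. For $E\in F_Y$ and $p>Y$ we have
$r_p(E)r_p(E')=\chi(p)^{\ord_p\Delta}$. It follows that
\[
r(E)r(E')=\sgn(\Delta)\cdot
\chi\Bigl(\Delta\prod_{p\le Y}p^{-\ord_p\Delta}\Bigr)
\prod_{p\le Y}r_p(E)r_p(E').
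\]
Apart from $\sgn(\Delta)$, the right side depends only on $(A,B)$ modulo
a fixed integer. So in each congruence class, $r(E')=-r(E)$ holds for
exactly one sign of $\Delta$. By \eqref{curves}, positive and negative
discriminants make up $1/5$ and $4/5$ of the class. Thus
$F^*=\{E\in F_Y:r(E')=-r(E)\}$ is a finite disjoint union of large
families, and its density $d$ is at least one fifth of that of $F_Y$.

Twisting preserves both $F^*$ and the height, so $r(E)$ has mean zero on
$F^*$. Write $\#S_5(E)=5^s$. By Dokchitser and Dokchitser~\cite{DD1},
$(-1)^s=r(E)$ whenever $E(\Q)[5]=0$. This holds for a set of curves of
density one, by Hilbert irreducibility. For all integers $s\ge0$,
\[
12s\le5^s+3-4(-1)^s\qquad\text{and}\qquad20s\le5^s+15 .
\]
By Theorem~\ref{large}, $5^s$ has mean $6$ on $F^*$, and hence also on
its complement. Average the first inequality over $F^*$ and the second
over the complement. Since the rank of $E$ is at most $s$, the limit
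superior of the average rank is at most $.75d+1.05(1-d)$. Letting
$Y\to\infty$ gives the bound $.99$. \qed

\end{document}
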